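\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{The edge CLT for Wigner log determinants\\ from a single loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Johnstone, Klochkov, Onatski and Pavlyshyn for $\log|\det(W_N-E_N)|$, where $W_N$ is a Wigner matrix and $E_N=2+\sigma_NN^{-2/3}$. The proof works directly with $W_N$ and makes no comparison with a Gaussian ensemble. It applies one integration by parts identity, at a single spectral point, to three test functions. The only outside input is the boundedness of resolvent entries, and for GUE and GOE even this is unnecessary. The argument allows a wider range of $\sigma_N$, of either sign, and a short addition removes the original assumption on third moments.
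\end{abstract}

\section{Introduction}

Throughout, $W=W_N=(\xi_{ij}/\sqrt N)$ is an $N\times N$ Wigner matrix with eigenvalues $\lambda_1,\dots,\lambda_N$. This means that $W$ is Hermitian, that the variables $\{\Re\xi_{ij},\Im\xi_{ij}\}_{i<j}$ and $\{\xi_{ii}\}$ are independent and centered, that $\E|\xi_{ij}|^2=1$ for $i\ne j$, and that $\E|\xi_{ij}|^p\le C_p$ for all $p,i,j,N$. The diagonal variances may vanish. The off-diagonal moments \emph{match GOE to second order} if the $\xi_{ij}$ are real. They \emph{match GUE to second order} if $\Re\xi_{ij}$ and $\Im\xi_{ij}$ both have variance $1/2$ for $i<j$. The match is \emph{to third order} if also $\E(\Re\xi_{ij})^3=\E(\Im\xi_{ij})^3=0$ for $i<j$.

We study the log determinant of $W-E$ for $E$ close to the right edge of the semicircle law:
\begin{equation}\label{eq:edge}
E=2+\sigma_NN^{-2/3},\qquad \log(2+|\sigma_N|)\ll\sqrt{\log N}.
\end{equation}

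\begin{theorem}\label{th:main}
Suppose that the off-diagonal moments of the Wigner matrix $W$ match GUE ($\alpha=1$) or GOE ($\alpha=2$) to third order, and that \eqref{eq:edge} holds. Then
\[
\big(\log|\det(W-E)|-\mu_N\big)/\tau_N\xrightarrow{\ \mathrm d\ }\mathcal N(0,1),
\]
where
\[
\mu_N=\tfrac12N+\sigma_NN^{1/3}-\tfrac23(\sigma_N\vee0)^{3/2}-\tfrac16(\alpha-1)\log N,
\qquad \tau_N=\sqrt{\tfrac{\alpha}{3}\log N}.
\]
\end{theorem}

For $-\gamma\le\sigma_N\ll\log^2N$, with $\gamma$ fixed, this is the main result of Johnstone, Klochkov, Onatski and Pavlyshyn \cite[Theorem 1]{JKOP}. That range is contained in \eqref{eq:edge}. Our purpose is to give a simpler proof.

\subsection{Motivation}

The free energy of the spherical Sherrington--Kirkpatrick model and the likelihood ratio for a rank one spike are both expressed through a spherical integral. Near the critical temperature, or the critical spike, the Gaussian part of its fluctuations is a log determinant at the edge \cite{JKOP2,Landon}. The spin glass model has vanishing diagonal, and its couplings need not be Gaussian. It is therefore useful to have a proof that does not begin with an exactly solvable ensemble.

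\subsection{Outline of approach}

Let $G=(W-z)^{-1}$, where $\Im z=\eta>0$. Integration by parts in $\E[\tr(WG)\,F]$ gives a \emph{loop equation} for each test function $F$ of the matrix. If the entries of $G$ are bounded, the error due to non-Gaussian entries is of order one. This is small enough at the edge, so the error never has to be evaluated. We make three choices of $F$, each depending on the same point $z$ as $G$.

\begin{enumerate}
\item Let $F$ be the conjugate of the centered trace of $\eta G$. The imaginary part of the main term is then positive. This shows that the centered trace of $G$ is $O(1/\eta)$ in $L^2$, with no loss of a factor $N^\epsilon$ or $\log N$.
\item Let $F=e^{\im tL}$, where $L$ is the centered log determinant at $z$. This gives a linear differential equation in $\eta$ for the characteristic function of $L$. Its solution gives the CLT at $z=2+\im N^{-2/3}$.
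\item Let $F=1$ and average over $\log\eta$. This shows that eigenvalues are unlikely to be very close to $E$, so that $z$ can be moved onto the real axis.
\end{enumerate}

\subsection{Related work}

The proof in \cite{JKOP} follows the plan of Tao and Vu \cite{TV}. It analyzes the recurrence for the minors of the tridiagonal Gaussian model, reaches the edge through estimates of one-point functions and Tracy--Widom convergence, and passes to Wigner matrices by Lindeberg swapping. Lambert and Paquette \cite{LP} obtain the Gaussian case for bounded $\sigma_N$ from a finer study of the recurrence.

Closest to the present paper is the work of Bourgade, Mody and Pain \cite{BMP} on $\beta$-ensembles. They derive an optimal local law, with all moments, from the hierarchy of loop equations. Its Gaussian tails give a Wegner estimate, and Johansson's method \cite{Joh} gives a CLT slightly above the real axis. Our division into three steps is theirs. Mody \cite{Mody}, building on \cite{BM}, transfers their CLT to generalized Wigner matrices with subexponential entries, for energies in $[-2,2]$ including the edge and with no condition on third moments. The transfer uses a coupling of Dyson Brownian motions, a mesoscopic CLT and moment matching. These papers prove more than Theorem~\ref{th:main} in other directions, such as joint convergence at several energies.

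Approximate integration by parts for Wigner resolvents goes back to Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. It has been applied to characteristic functions in \cite{LyP} and to moment bounds in \cite{HK,LS}. Moment bounds of the optimal order $1/\eta$ for Wigner matrices were proved by Cacciapuoti, Maltsev and Schlein \cite{CMS}, by a different and longer argument. Recently Bourgade and Huang \cite{BH} showed that approximate loop equations identify the limiting point process at the edge, and applied this to Wigner matrices.

What we add is a short way of carrying out each of the three steps on the Wigner matrix itself. A second moment replaces the hierarchy of higher moments. Differentiating in $\eta$, rather than in $t$, keeps the computation at one spectral point and makes it explicit. The Wegner estimate comes from the first loop equation and monotonicity. None of the results just described is used. We quote only the standard entrywise local law, which is also an input to \cite{JKOP,Mody}, and we use only its consequence that the entries of $G$ are bounded.

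\subsection{Organization and notation}

Section~\ref{sec:above} states the loop equation and the bound on the Stieltjes transform, and derives the CLT above the real axis. Section~\ref{sec:down} completes the proof of Theorem~\ref{th:main}. The two tools are proved in Section~\ref{sec:tools}. Section~\ref{sec:third}, which is not needed for Theorem~\ref{th:main}, removes the condition on third moments.

We always take $N$ large, and write $\|\cdot\|_2$ for the $L^2(\Pr)$ norm. Constants, including those implied by $O(\cdot)$ and $\lesssim$, depend only on the $C_p$. Let $\rho$ be the semicircle law on $[-2,2]$. For $z=x+\im\eta$ with $\eta>0$, put
\[
s=\frac1N\tr G,\qquad m=\int\frac{\rho(\diff y)}{y-z},\qquad b=z+2m=\sqrt{z^2-4},\qquad \psi=\int\log|y-z|\,\rho(\diff y).
\]
Recall that $m^2+zm+1=0$, that $\Im m>0$ and that $|m|\le1$. The centered quantities are
\[
X=N(s-m),\qquad Y=\eta X,\qquad L=\log|\det(W-z)|-N\psi.
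\]
They satisfy $|Y|\le2N$ and
\begin{equation}\label{eq:grad}
\partial_\eta L=\Im X,\qquad \partial_xL=-\Re X,\qquad L\to0\ \text{ as }\eta\to\infty.
\end{equation}
The spectral theorem gives
\begin{equation}\label{eq:ward}
\eta\,GG^*=\frac{G-G^*}{2\im},\qquad \eta|s'|\le\Im s,\qquad \eta^2|\tr G(G^*)^2|\le N\Im s .
\end{equation}

\section{The CLT slightly above the real axis}\label{sec:above}

The following two statements are proved in Section~\ref{sec:tools}. Let
\[
\mathbf S=\{x+\im\eta:\ \eta\ge N^{-4/5},\ |x|\le3+\eta\}.
\]

\begin{lemma}[Loop equation]\label{lem:loop}
Let $z\in\mathbf S$ and $t\in[-1,1]$. Let $(F,DF)$ be one of the pairs
\[
(1,\ 0),\qquad \big(\overline Y,\ -\eta\tr G(G^*)^2\big),\qquad
\Big(e^{\im tL},\ \frac{\im tN}{2}\Big(s'+\frac{\Im s}{\eta}\Big)e^{\im tL}\Big),
\]
all evaluated at $z$. Then
\begin{equation}\label{eq:loop}
\E\Big[\Big(bX+\frac{X^2}{N}+(\alpha-1)s'\Big)F\Big]=\frac\alpha N\,\E[DF]+O\Big(\frac{1+\|F\|_2}{1+\eta}\Big).
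\end{equation}
\end{lemma}

\begin{proposition}\label{prop:stieltjes}
For $|x|\le3$ and $\eta\ge N^{-3/4}$,
\[
\|X(z)\|_2\lesssim\min(\eta^{-1},\eta^{-3/2}),\qquad \|X'(z)\|_2\lesssim\eta^{-2}.
\]
\end{proposition}

Together they determine the characteristic function of $L$ at height $N^{-2/3}$ above the edge.

\begin{theorem}\label{th:above}
Uniformly in $t\in[-1,1]$,
\[
\E\, e^{\im tL(2+\im N^{-2/3})}=\exp\Big\{-\frac{\im t(\alpha-1)+\alpha t^2}{6}\,\log N\Big\}+O(|t|).
\]
\end{theorem}

\begin{proof}
Let $z=2+\im\eta$ with $N^{-2/3}\le\eta\le1$. Put $F=e^{\im tL(z)}$ and $\phi(\eta)=\E F$. By \eqref{eq:grad},
\[
\phi'(\eta)=\im t\,\E[F\Im X].
\]
By Proposition~\ref{prop:stieltjes}, each of $X^2/N$, $s'-m'$ and $(\Im s-\Im m)/\eta$ has $L^1$ norm $O(N^{-1}\eta^{-2})$. Hence Lemma~\ref{lem:loop} reads
\begin{equation}\label{eq:loop2}
b\,\E[XF]=\Big\{-(\alpha-1)m'+\frac{\im\alpha t}{2}\Big(m'+\frac{\Im m}{\eta}\Big)\Big\}\phi+O\big(1+N^{-1}\eta^{-2}\big).
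\end{equation}
On this line $b^2=\im\eta(4+\im\eta)$, so $|b|\ge2\sqrt\eta$ and $b=(1+\im)\sqrt{2\eta}\,(1+O(\eta))$. From $m=(b-z)/2$ and $m'=(z/b-1)/2$ we obtain
\[
\frac{m'}{b}=-\frac{\im}{4\eta}+O(\eta^{-1/2}),\qquad
\frac{\Im m}{\eta b}=\frac{1-\im}{4\eta}+O(\eta^{-1/2}).
\]
Set $\varepsilon(\eta)=\eta^{-1/2}+N^{-1}\eta^{-5/2}$. Dividing \eqref{eq:loop2} by $b$ gives the first formula below. The second follows from it on replacing $t$ by $-t$ and conjugating:
\begin{align*}
\E[XF]&=\frac{\phi}{4\eta}\Big\{\im(\alpha-1)+\frac{\im\alpha t}{2}(1-2\im)\Big\}+O(\varepsilon),\\
\E[\overline XF]&=\frac{\phi}{4\eta}\Big\{-\im(\alpha-1)+\frac{\im\alpha t}{2}(1+2\im)\Big\}+O(\varepsilon).
\end{align*}
Subtracting, we find
\[
\phi'(\eta)=\frac{c}{\eta}\,\phi(\eta)+O\big(|t|\varepsilon(\eta)\big),\qquad c=\frac{\im t(\alpha-1)+\alpha t^2}{4}.
\]
Integrate $(\eta^{-c}\phi)'$ from $\eta_0=N^{-2/3}$ to $1$. Since $\Re c\ge0$, we have $|(\eta_0/\eta)^c|\le1$ on this interval, and so
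\[
|\phi(\eta_0)-\eta_0^c\,\phi(1)|\lesssim|t|\int_{\eta_0}^1\varepsilon(\eta)\diff\eta\lesssim|t|.
\]
Finally, \eqref{eq:grad} and Proposition~\ref{prop:stieltjes} give $\E|L(2+\im)|\lesssim\int_1^\infty\eta^{-3/2}\diff\eta$. Thus $\phi(1)=1+O(|t|)$ and $\phi(\eta_0)=\eta_0^c+O(|t|)$, as claimed.
\end{proof}

\section{Down to the real axis}\label{sec:down}

Let $E$ satisfy \eqref{eq:edge}, and set
\[
\ell=|\sigma_N|+\log N,\qquad \eta_1=\ell^{-2}N^{-2/3},\qquad \eta_2=\ell^{-1}N^{-2/3}.
\]
Then $\ell\to\infty$, $\log\ell\ll\tau_N$ and $\eta_1\ge N^{-3/4}$. For $z=E+\im\eta$ with $0<\eta\le\eta_2$ we have $|z-2|\le2\ell N^{-2/3}$. Since $2(m+1)=b-(z-2)$, it follows that
\begin{equation}\label{eq:small}
N|b|+N|m+1|\lesssim\ell^{1/2}N^{2/3}\le1/\eta_2 .
\end{equation}
With $d_k=\lambda_k-E$, define a smoothed count of the eigenvalues within $\eta$ of $E$:
\[
U(\eta)=N\eta\Im s(E+\im\eta)=\sum_kp_k(\eta),\qquad p_k(\eta)=\frac{\eta^2}{d_k^2+\eta^2}.
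\]
The function $U$ is nondecreasing, and
\begin{equation}\label{eq:Uprime}
\eta U'(\eta)=2\sum_k\frac{\eta^2d_k^2}{(d_k^2+\eta^2)^2}.
\end{equation}

\begin{proposition}[Non-concentration]\label{prop:wegner}
$\E\, U(\eta_1)^2\lesssim1/\log\ell$.
\end{proposition}

\begin{proof}
Let $z=E+\im\eta$ with $\eta_1\le\eta\le\eta_2$, and let $z_2=E+\im\eta_2$. By Proposition~\ref{prop:stieltjes}, $\|Y\|_2\lesssim1$. Take $F=1$ in Lemma~\ref{lem:loop} and multiply by $N\eta^2$. Using \eqref{eq:small} and $N\eta_2^2\le1$, we get
\begin{equation}\label{eq:loop1}
\big|\E\big[Y^2+(\alpha-1)\eta^2\tr G^2\big]\big|\lesssim N\eta|b|+N\eta^2\lesssim\eta/\eta_2.
\end{equation}
Introduce
\begin{equation}\label{eq:R}
R(\eta)=N\eta\Re\big[s(z)-s(z_2)\big]=\sum_k\frac{\eta d_k}{d_k^2+\eta^2}\cdot\frac{\eta_2^2-\eta^2}{d_k^2+\eta_2^2}.
\end{equation}
By Proposition~\ref{prop:stieltjes} and \eqref{eq:small}, the difference
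\[
Y-(R+\im U)=\eta\Re X(z_2)+N\eta\Re\big[m(z_2)-m(z)\big]-\im N\eta\Im m(z)
\]
has $L^2$ norm $O(\eta/\eta_2)$. In particular $\|U(\eta_2)\|_2\lesssim1$, and the real part of \eqref{eq:loop1} becomes
\[
\E U^2=\E R^2+(\alpha-1)\,\E\big[\eta^2\Re\tr G^2\big]+O(\eta/\eta_2).
\]
Both terms on the right are controlled by \eqref{eq:Uprime}. First,
\[
\eta^2\Re\tr G^2=\sum_k\frac{\eta^2(d_k^2-\eta^2)}{(d_k^2+\eta^2)^2}\le\eta U'(\eta).
\]
Second, the last factor in \eqref{eq:R} lies between $0$ and $p_k(\eta_2)\le1$. The Cauchy--Schwarz inequality therefore gives $R^2\le U(\eta_2)\,\eta U'(\eta)$. Since $0\le\alpha-1\le1$,
\[
\E\, U(\eta)^2\le\E\big[(1+U(\eta_2))\,\eta U'(\eta)\big]+C\eta/\eta_2.
\]
Integrate against $\diff\eta/\eta$ over $[\eta_1,\eta_2]$. As $U$ is nonnegative and nondecreasing,
\[
(\log\ell)\,\E\, U(\eta_1)^2\le\E\big[(1+U(\eta_2))\,U(\eta_2)\big]+C\lesssim1.\qedhere
\]
\end{proof}

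\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:above}, with $t=\theta/\tau_N$ and $\theta$ fixed, shows that
\begin{equation}\label{eq:a}
\big(L(2+\im N^{-2/3})+\tfrac16(\alpha-1)\log N\big)/\tau_N\xrightarrow{\ \mathrm d\ }\mathcal N(0,1).
\end{equation}
Join $2+\im N^{-2/3}$ to $E+\im\eta_1$ by a path that rises to height $\ell N^{-2/3}$, moves horizontally to real part $E$, and then descends. By \eqref{eq:grad} and Proposition~\ref{prop:stieltjes},
\begin{equation}\label{eq:b}
\E\big|L(E+\im\eta_1)-L(2+\im N^{-2/3})\big|\lesssim\int\frac{|\diff z|}{\Im z}\le1+4\log\ell\ll\tau_N.
\end{equation}

By Proposition~\ref{prop:wegner}, $U(\eta_1)\to0$ in probability. When $U(\eta_1)\le1/2$, every $p_k(\eta_1)$ is at most $1/2$. Then $W-E$ is invertible and
\[
0\le\log|\det(W-E-\im\eta_1)|-\log|\det(W-E)|=-\frac12\sum_k\log\big(1-p_k(\eta_1)\big)\le U(\eta_1).
\]
By \eqref{eq:small}, we also have
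\[
N\psi(E+\im\eta_1)-N\psi(E)=\int_0^{\eta_1}N\Im m(E+\im\eta)\diff\eta=O(1/\ell).
\]
Hence
\begin{equation}\label{eq:c}
\log|\det(W-E)|-N\psi(E)=L(E+\im\eta_1)+o_\Pr(1).
\end{equation}

It remains to evaluate $\psi(E)$. The identity $\psi=\frac12\Re m^2-\log|m|$ is checked by differentiating and letting $z\to\infty$. It gives $\psi(2)=1/2$. Moreover, $\psi'(x)=-\Re m(x+\im0)=\frac12\big(x-\sqrt{(x^2-4)\vee0}\,\big)$ for $x>0$. Since $|\sigma_N|\le N^{o(1)}$,
\[
N\psi(E)=\frac{N(E^2-2)}{4}-\frac N2\int_2^{E\vee2}\sqrt{x^2-4}\diff x
=\tfrac12N+\sigma_NN^{1/3}-\tfrac23(\sigma_N\vee0)^{3/2}+o(1).
\]
Combining this with \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} proves the theorem.
\end{proof}

\section{Proofs of the two tools}\label{sec:tools}

\subsection{Preliminaries}

We use the entrywise local semicircle law of Erd\H{o}s, Yau and Yin \cite{EYY}, in the form of \cite[Theorem 2.6]{BK}, whose definition of a Wigner matrix includes ours. It states that, for fixed $\tau,\epsilon,A>0$ and large $N$,
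\[
\Pr\Big(|G_{ij}-m\delta_{ij}|>N^\epsilon\Big[\sqrt{\frac{\Im m}{N\eta}}+\frac1{N\eta}\Big]\Big)\le N^{-A}
\]
for all $i,j$ and all $z$ with $|x|\le1/\tau$ and $N^{-1+\tau}\le\eta\le1/\tau$. Take $\tau=1/5$ and $\epsilon=1/20$, and recall that $|G_{ij}|\le1/\eta\le1$ when $\eta\ge1$. With $\|G\|_{\max}=\max_{i,j}|G_{ij}|$, a union bound gives
\begin{equation}\label{eq:input}
\Pr\big(\|G(z)\|_{\max}>2\big)\le N^{-20}\qquad\text{for each }z\in\mathbf S.
\end{equation}
This is all that we need.

Let $\{V_\nu\}$ be the standard orthonormal basis of the Hermitian ($\alpha=1$) or real symmetric ($\alpha=2$) matrices. It consists of the diagonal elements $e_ie_i^*$ and, for $i<j$, the off-diagonal elements $(e_ie_j^*+e_je_i^*)/\sqrt2$. When $\alpha=1$ it also contains $\im(e_ie_j^*-e_je_i^*)/\sqrt2$. Write $W=\sum_\nu w_\nu V_\nu$. The $w_\nu$ are independent, real and centered, with $\E|w_\nu|^p\lesssim N^{-p/2}$ for each fixed $p$. For off-diagonal $\nu$,
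\[
\E w_\nu^2=v:=\alpha/N,\qquad \E w_\nu^3=0.
\]
For complex matrices $A$ and $B$, assumed symmetric if $\alpha=2$, direct summation gives
\begin{equation}\label{eq:basis}
\sum_\nu\tr(V_\nu A)\tr(V_\nu B)=\tr AB,\qquad
\alpha\sum_\nu\tr(V_\nu AV_\nu A)=(\tr A)^2+(\alpha-1)\tr A^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:loop}}

\emph{The algebra.} Let $h_\nu(u)$ be the value of $\tr(V_\nu G)F$ when the coordinate $w_\nu$ is replaced by $u$. The random function $h_\nu$ is independent of $w_\nu$. Since $WG=I+zG$,
\[
\sum_\nu w_\nu h_\nu(w_\nu)=N(1+zs)F.
\]
Writing $\partial_\nu=\partial/\partial w_\nu$, we have
\[
\partial_\nu G=-GV_\nu G,\qquad \partial_\nu\overline Y=-\eta\tr\big(V_\nu(G^*)^2\big),\qquad \partial_\nu L=\tfrac12\tr\big(V_\nu(G+G^*)\big).
\]
So \eqref{eq:basis} and \eqref{eq:ward} show that $\sum_\nu\tr(V_\nu G)\,\partial_\nu F=DF$ in all three cases, and that
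\[
v\sum_\nu h_\nu'(w_\nu)=-\big(Ns^2+(\alpha-1)s'\big)F+\frac\alpha NDF.
\]
Also $N(s^2+zs+1)=X(s+m+z)=bX+X^2/N$. Therefore the error term in \eqref{eq:loop} is exactly
\[
\sum_\nu\Delta_\nu,\qquad \Delta_\nu=\E\big[w_\nu h_\nu(w_\nu)-v\,h_\nu'(w_\nu)\big].
\]

\emph{Taylor expansion.} Let $M_\nu$ be the maximum of $|h_\nu^{(k)}(u)|$ over $k\le3$ and over $u$ between $0$ and $w_\nu$. Dropping the subscript, we have
\begin{align*}
wh(w)-vh'(w)&=wh(0)+O\big((w^2+v)M\big),\\
wh(w)-vh'(w)&=wh(0)+(w^2-v)h'(0)+(\tfrac12w^3-vw)h''(0)+O\big((w^4+vw^2)M\big).
\end{align*}
Use the first line for diagonal $\nu$ and the second for off-diagonal $\nu$. By independence and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:taylor}
\Delta_\nu=\begin{cases}
O(N^{-1}\|M_\nu\|_2), & \nu\text{ diagonal},\\[2pt]
\tfrac12\,\E w_\nu^3\;\E h_\nu''(0)+O(N^{-2}\|M_\nu\|_2), & \nu\text{ off-diagonal}.
\end{cases}
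\end{equation}
There are $N$ terms of the first kind and at most $N^2$ of the second, for which $\E w_\nu^3=0$. It thus suffices to prove that
\begin{equation}\label{eq:M}
\|M_\nu\|_2\lesssim(1+\|F\|_2)/(1+\eta).
\end{equation}

\emph{The derivatives.} Fix $\nu$, put $V=V_\nu$, and let a subscript $u$ indicate that $w_\nu$ is replaced by $u$. Then $\partial_uL_u=\Re\tr(VG_u)$, and for $k\ge1$,
\[
\partial_u^k\tr(VG_u)=(-1)^kk!\,\tr\big[(VG_u)^{k+1}\big],\qquad
\partial_u^kY_u=(-1)^kk!\,\tr\big[(VG_u)^{k-1}V\,\eta G_u^2\big].
\]
The matrix $V$ has at most two nonzero entries. Hence, for $k\le3$, the derivative $h_\nu^{(k)}(u)$ is a sum of boundedly many terms with bounded coefficients. Each term is $1$ or $F_u$, times a product of $k+1$ entries of $G_u$, $\eta G_u^2$ and their adjoints. By \eqref{eq:ward} and the Cauchy--Schwarz inequality,
\[
\eta\,|(G_u^2)_{ij}|\le\big(\Im (G_u)_{ii}\,\Im (G_u)_{jj}\big)^{1/2}\le\|G_u\|_{\max},
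\]
so each of these entries is at most $\|G_u\|_{\max}$ in modulus.

Consider the event $\Omega_\nu=\{\|G\|_{\max}\le2,\ |w_\nu|\le N^{-1/4}\}$. By \eqref{eq:input} and Markov's inequality, its complement has probability $O(N^{-20})$. On $\Omega_\nu$, for $u$ between $0$ and $w_\nu$, the identity $G_u=G-(u-w_\nu)G_uVG$ gives
\[
\|G_u\|_{\max}\le2+4N^{-1/4}\|G_u\|_{\max}.
\]
Thus $\|G_u\|_{\max}\le\min(4,1/\eta)\lesssim1/(1+\eta)$. It follows that $|\partial_uF_u|\lesssim1$, so that $|F_u|\lesssim1+|F|$. Hence $M_\nu\lesssim(1+|F|)/(1+\eta)$ on $\Omega_\nu$.

Off $\Omega_\nu$, the deterministic bounds $\|G_u\|_{\max}\le1/\eta\le2N/(1+\eta)$ and $|F_u|\le2N$ give $M_\nu\lesssim N^5/(1+\eta)$. This proves \eqref{eq:M}, and with it the lemma. \qed

\begin{remark}
For GUE and GOE every $w_\nu$ is $\mathcal N(0,v)$, so $\Delta_\nu=0$ by Gaussian integration by parts. In that case the proof of Theorem~\ref{th:main} does not use \eqref{eq:input}.
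\end{remark}

\subsection{Proof of Proposition~\ref{prop:stieltjes}}

Let $z\in\mathbf S$. Take $F=\overline Y$ in Lemma~\ref{lem:loop} and multiply by $\eta$. The main term is
\[
\eta\,(bX+X^2/N)\,\overline Y=|Y|^2(s+m+z),
\]
and its imaginary part is $q|Y|^2$, where
\[
q=\Im s+\Im m+\eta
\]
is a sum of three positive terms. Bounding the other terms by \eqref{eq:ward}, we obtain
\begin{equation}\label{eq:positive}
\E\big[q|Y|^2\big]\le\E\big[(|Y|+2)\Im s\big]+C\min(\eta,1)\,(1+\|Y\|_2).
\end{equation}
If $\eta\ge1$, then $\Im s\le1$, and \eqref{eq:positive} gives $\eta\|Y\|_2^2\lesssim1+\|Y\|_2$. Hence $\|Y\|_2\lesssim\eta^{-1/2}$, which is the bound $\|X\|_2\lesssim\eta^{-3/2}$.

For general $\eta$, insert into \eqref{eq:positive} the inequalities $|Y|\le\frac14|Y|^2+1$ and $C\|Y\|_2\le\frac14\E|Y|^2+C^2$, together with $\Im s\le q$ and $\eta\le q$. The quadratic terms are absorbed by the left side, leaving
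\begin{equation}\label{eq:weighted}
\E\big[q|Y|^2\big]\lesssim\E q.
\end{equation}
To remove the weight, put $y=|\Im Y|=N\eta\,|\Im s-\Im m|$ and
\[
\tilde q=2\Im m+\eta+\frac{y}{N\eta},\qquad\text{so that}\qquad q\le\tilde q\le3q.
\]
H\"older's inequality gives $\E y\,\E y^2\le\E y^3$. Therefore
\[
\E\tilde q\;\E y^2\le\E[\tilde q\,y^2]\le3\,\E\big[q|Y|^2\big]\lesssim\E\tilde q .
\]
Thus $\E y^2\lesssim1$, that is, $\|\Im X(z)\|_2\lesssim1/\eta$ throughout $\mathbf S$.

Now let $|x|\le3$ and $\eta\ge N^{-3/4}$. The circle with center $z$ and radius $r=\eta/2$ lies in $\mathbf S$. The power series of $X$ at $z$ shows that
\[
X'(z)=\frac{\im}{\pi r}\int_0^{2\pi}\Im X(z+re^{\im\theta})\,e^{-\im\theta}\diff\theta .
\]
By Minkowski's inequality, $\|X'(z)\|_2\lesssim\eta^{-2}$. Since $X$ vanishes at $x+\im\infty$, integrating this bound along the vertical half-line above $z$ gives $\|X(z)\|_2\lesssim\eta^{-1}$. \qed

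\section{The case of nonzero third moments}\label{sec:third}

Third moments entered the proof only through \eqref{eq:taylor}. The term that they produce is harmless.

\begin{proposition}
Theorem~\ref{th:main} holds if the off-diagonal moments match GUE or GOE only to second order.
\end{proposition}

\begin{proof}
The error in \eqref{eq:loop} now includes $\frac12\sum_\nu\E w_\nu^3\,\E h_\nu''(0)$, summed over off-diagonal $\nu$, with $|\E w_\nu^3|\lesssim N^{-3/2}$. Since $|h_\nu''(0)-h_\nu''(w_\nu)|\le|w_\nu|M_\nu$, replacing $h_\nu''(0)$ by $h_\nu''(w_\nu)$ costs no more than the error already present.

Suppose that $V_\nu$ is supported on the positions $(i,j)$ and $(j,i)$. Each term of $h_\nu''(w_\nu)$ contains three matrix entries, and among their six indices each of $i$ and $j$ occurs three times. So at least one of the entries is off-diagonal. On $\Omega_\nu$, therefore,
\[
|h_\nu''(w_\nu)|\lesssim\frac{1+|F|}{1+\eta}\sum_{B\in\{G,\ \eta G^2\}}\big(|B_{ij}|+|B_{ji}|\big).
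\]
The complement of $\Omega_\nu$ is negligible as before. For both choices of $B$, \eqref{eq:ward} gives
\[
\sum_{i,j}|B_{ij}|\le N(\tr BB^*)^{1/2}\le N^{3/2}(\Im s/\eta)^{1/2}.
\]
Hence Lemma~\ref{lem:loop} holds with the additional error
\[
O\Big(\frac1{1+\eta}\,\E\Big[(1+|F|)\sqrt{\Im s/\eta}\,\Big]\Big).
\]
For $\eta\ge1$ this is covered by the original error. For $\eta\le1$ we check the three uses of the lemma.

In \eqref{eq:positive}, the new term is $C\,\E[(1+|Y|)\sqrt{\eta\Im s}\,]$. As $\sqrt{\eta\Im s}\le q$, it is at most $\E[q(\frac14|Y|^2+C')]$. So \eqref{eq:weighted} and Proposition~\ref{prop:stieltjes} still hold.

In \eqref{eq:loop2}, we have $\E\Im s\lesssim\sqrt\eta+1/(N\eta)\lesssim\sqrt\eta$, so the new term is $O(\eta^{-1/4})$. It adds the integrable function $\eta^{-3/4}$ to $\varepsilon(\eta)$.

In \eqref{eq:loop1}, the new term is of order $N\eta^2\,\E\sqrt{\Im s/\eta}=\sqrt N\eta\,\E\sqrt{U(\eta)}$. Since $U\le|Y|+C$ by \eqref{eq:small}, this is $O(\sqrt N\eta)=O(\eta/\eta_2)$.

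The rest of the argument is unchanged.
\end{proof}

\end{document}
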